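\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\oX}{\overline{X}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Finite-time blow-up despite bounded matrix density\\ in a haptotaxis model for oncolytic virotherapy}
\author{Claude}
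\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The subject of this paper is the doubly haptotactic virotherapy model
\[
\left\{\begin{array}{l}
u_t=D_u\Delta u-\xi_u\nabla\cdot(u\nabla v)+\mu u(1-u)-\rho uz,\\[1mm]
v_t=u\,p(v)-w\,q(v)+h(v),\\[1mm]
w_t=D_w\Delta w-\xi_w\nabla\cdot(w\nabla v)-w+uz,\\[1mm]
z_t=D_z\Delta z-z-uz+\beta w
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge3$, where uninfected cells may secrete extracellular matrix. The prototype is $v_t=\kappa u-(u+w)v$ with $\kappa>0$, for which $v$ is bounded a priori.

\smallskip\noindent
Without secretion, planar solutions are known to be global, and some of them become unbounded in infinite time through virus replication.

\smallskip\noindent
We show that haptotaxis toward a bounded attractant can by itself produce a singularity in finite time. For an open set of constant diffusivities and sensitivities, all small $\mu\ge0$, and arbitrary $\beta>0$ and $\rho\ge0$, any smooth initial data can be changed within an arbitrarily small ball so that $u$ and $w$ blow up at its center, while $v$ stays bounded. The collapse is asymptotically self-similar. Data leading to it are dense in $L^s\times W^{1,2s}\times L^s$ for each $s\in[1,\frac n2)$.
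\end{abstract}

\section{Introduction}

Oncolytic virotherapy uses viruses which multiply inside cancer cells and destroy them. Its outcome depends on the extracellular matrix (ECM), which obstructs the spread of virions and guides the motion of cells. The cells in turn reshape the matrix. They degrade it, and some therapeutic viruses are designed to enhance degradation around the cells they infect (\cite{kim}). Tumor cells also secrete matrix proteins of their own (\cite{naba}).

A macroscopic model for the densities $u$ of uninfected cancer cells, $w$ of infected cancer cells, $v$ of ECM and $z$ of virions was proposed in \cite{AET}. We consider its doubly haptotactic form from \cite{TW_JDE}, with a matrix equation general enough to include secretion:
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=D_u\Delta u-\xi_u\nabla\cdot(u\nabla v)+\mu u(1-u)-\rho uz, & x\in\Omega,\ t>0,\\[1mm]
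v_t=u\,p(v)-w\,q(v)+h(v), & x\in\Omega,\ t>0,\\[1mm]
w_t=D_w\Delta w-\xi_w\nabla\cdot(w\nabla v)-w+uz, & x\in\Omega,\ t>0,\\[1mm]
z_t=D_z\Delta z-z-uz+\beta w, & x\in\Omega,\ t>0,\\[1mm]
D_u\partial_\nu u-\xi_uu\partial_\nu v=D_w\partial_\nu w-\xi_ww\partial_\nu v=\partial_\nu z=0, & x\in\pO,\ t>0,\\[1mm]
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$ is a smoothly bounded domain, $D_u,D_w,D_z,\xi_u,\xi_w,\beta$ are positive constants, and $\mu,\rho\ge0$. Our main examples are
\begin{equation}\label{ex1}
v_t=\kappa u-(u+w)v,\qquad\kappa>0,
\end{equation}
and logistic remodeling at a rate proportional to the tumor density,
\begin{equation}\label{ex2}
v_t=-(\alpha_uu+\alpha_ww)v+\kappa uv(1-v),\qquad \kappa>\alpha_u\ge0,\quad\alpha_w>0.
\end{equation}
In both cases an ODE comparison bounds $v$ for every nonnegative solution, however large $u$ and $w$ may be.

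For the kinetics $v_t=-(\alpha_uu+\alpha_ww)v+\mu_vv(1-v)$, in which cells only degrade the matrix, Tao and Winkler proved global classical solvability when $n\le2$ (\cite{TW_JDE}). They then studied the planar problem with $\xi_w=\mu=0$ and $v_t=-(u+w)v$. There, solutions are bounded if $\beta<1$ (\cite{TW_NA}). They become unbounded in infinite time if $\rho=0$, $\beta>1$ and the mean of $u_0$ exceeds $\frac1{\beta-1}$ (\cite{TW_DCDS}). Data which are close in $L^\infty$ to a virus-free homogeneous state below this level lead to stabilization (\cite{TW_PRSE}). In three dimensions, stabilization for suitable small data was obtained in \cite{WX}. For recent invasion models in which matrix is produced by a motile cell population, global classical solutions have been found under conditions such as small sensitivities or, in three dimensions, dominant logistic damping; see \cite{MK} and the works of Tao and Winkler and of Li discussed there.

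The unboundedness in \cite{TW_DCDS} is caused by the virus kinetics. This leaves the question whether the haptotactic terms themselves can make a solution singular when the matrix density is bounded. The singularities we know of in related systems rely on an attractant produced without bound (\cite{OS}, \cite{LS}), on a singular sensitivity (\cite{RZ}), on degenerate diffusion (\cite{W_JMPA}), or on an additional Keller--Segel mechanism (\cite{JX}, \cite{MX}). In the other direction, the chemotaxis-consumption system, the standard model with a bounded diffusing signal, has recently been shown to have global classical solutions in every dimension (\cite{SWY}).

\medskip\noindent
{\bf Main results.}\quad
We answer this question affirmatively in every dimension $n\ge3$. Throughout, we assume that
\begin{equation}\label{H}
\left\{\begin{array}{l}
p,q,h\text{ are real analytic on }\R,\text{ with }p(0)\ge0,\ q(0)=0\text{ and }h(0)\ge0,\\[1mm]
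\text{and there is }v_\star>0\text{ such that }p(v_\star)=0,\ p'(v_\star)<0\text{ and }q(v_\star)>0.
\end{array}\right.
\end{equation}
Thus uninfected cells maintain a matrix level $v_\star$ at which infected cells degrade the matrix. This holds for (\ref{ex1}) with $v_\star=\kappa$ and for (\ref{ex2}) with $v_\star=1-\frac{\alpha_u}\kappa$. We call initial data \emph{admissible} if they are nonnegative, belong to $C^\infty(\bom)$ and satisfy the boundary conditions in (\ref{0}). We also write
\[
D:=\frac{D_u}{D_w},\qquad\chi_u:=\frac{\xi_u}{D_u},\qquad\chi_w:=\frac{\xi_w}{D_w}.
\]

\begin{theo}\label{main}
Let $n\ge3$ and assume (\ref{H}). Then there exist $K=K(n,p,q)>1$ and, for each $M>K$, a number $\Lambda=\Lambda(n,p,q,M)>1$ with the following property. If
\begin{equation}\label{par}
D\ge\Lambda,\qquad K\le\frac{\chi_w}{\chi_u}\ln D\le M,\qquad\chi_u\ge K\ln D\qquad\text{and}\qquad0\le\mu\le\frac1{\Lambda\ln D},
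\end{equation}
then there are $\sigma\in(0,\frac14)$ and positive radial functions $U,V,W\in C^\infty(\R^n)$, with $\sup V<v_\star$ and with $|y|^2U(y)$ and $|y|^2W(y)$ tending to positive limits as $|y|\to\infty$, for which the following holds.

Let $\Omega\subset\R^n$ be a smoothly bounded domain containing a ball $B_{2r_\star}(x_0)$, let $D_z>0$, $\beta>0$ and $\rho\ge0$, and let $(u_0,v_0,w_0,z_0)$ be admissible. Then there are $T_0>0$ and $C>0$ such that for each $T\in(0,T_0)$ one can change $u_0,v_0,w_0$ within $B_{2r_\star}(x_0)$, preserving admissibility, in such a way that (\ref{0}) has a nonnegative classical solution in $(C^{2,1}(\bom\times[0,T)))^4$ satisfying
\begin{equation}\label{as1}
\Big|u(x,t)-\frac1{T-t}U\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|+\Big|w(x,t)-\frac1{T-t}W\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le CT^{\frac14}\big(|x-x_0|^2+T-t\big)^{\frac\sigma2-1}
\end{equation}
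and
\begin{equation}\label{as2}
\Big|v(x,t)-V\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le CT^{\frac14}\big(|x-x_0|^2+T-t\big)^{\frac\sigma2}
\end{equation}
in $B_{r_\star}(x_0)\times[0,T)$, with $u,v,w$ bounded in the rest of $\Omega\times[0,T)$. In particular,
\[
u(x_0,t)\to\infty\quad\text{and}\quad w(x_0,t)\to\infty\quad\text{as }t\nearrow T,\qquad\text{although}\quad v\in L^\infty(\Omega\times(0,T)).
\]
\end{theo}

To our knowledge, this is the first finite-time blow-up result for a purely haptotactic system with linear diffusion, constant sensitivities and a bounded attractant. For (\ref{ex1}), replacing $v$ by $v/\kappa$ allows us to use the constants $K$ and $\Lambda$ belonging to $\kappa=1$. In the normalization $D_u=\xi_u=1$ and $\mu=0$ of \cite{TW_PRSE}, blow-up therefore occurs whenever
\[
D_w\le\frac1\Lambda,\qquad KD_w\le\xi_w\ln\frac1{D_w}\le MD_w\qquad\text{and}\qquad\kappa\ge K\ln\frac1{D_w}.
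\]
The phenomenon needs no critical mass, and in suitable integral norms it occurs near every state, homogeneous equilibria included.

\begin{cor}\label{dense}
Let $n\ge3$, assume (\ref{H}) and (\ref{par}), and let $s\in[1,\frac n2)$. For any admissible $(u_0,v_0,w_0,z_0)$ there are admissible data $(u_{0j},v_{0j},w_{0j},z_0)$, $j\in\mathbb N$, whose solutions blow up at times $T_j\to0$, and which satisfy
\[
(u_{0j},v_{0j},w_{0j})\to(u_0,v_0,w_0)\qquad\text{in }L^s(\Omega)\times W^{1,2s}(\Omega)\times L^s(\Omega).
\]
\end{cor}

The change of data in Theorem \ref{main} preserves the inequality $v_0\le v_\star$. Hence the next observation shows that haptotaxis of the infected cells, although it may be weak, cannot be dropped.

\begin{prop}\label{single}
Let $\xi_w=0$ and assume (\ref{ex1}). Then every nonnegative classical solution of (\ref{0}) on a finite interval $[0,T)$ with admissible data and $v_0\le\kappa$ is bounded.
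\end{prop}

We make no claim about stability of the collapse or about $n=2$. Nor does Theorem \ref{main} cover a matrix which cells only degrade, or matrix-producing cells which are repelled by the ECM as in \cite{MK}.

\medskip\noindent
{\bf Organization of the paper.}\quad
The solutions consist of a plateau of matrix at a level close to $v_\star$, which traps both populations. The uninfected cells keep its top intact, while the infected cells erode its edge. The plateau therefore shrinks without losing height, and it compresses the cells inside. Self-similarity requires that each population leaks out at exactly the right rate.

After the preparations in Section \ref{s2}, we turn these two requirements into a shooting problem with two parameters. Section \ref{s3} shows that for large $D$ the uninfected cells act as a threshold below which no erosion takes place (Lemma \ref{limit}). A topological argument then yields a profile (Lemma \ref{profile}). Section \ref{s5} inverts the linearization about this profile (Lemma \ref{inverse}), and Section \ref{s6} restores the boundary and the virus kinetics.

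This last part follows the known principle that a self-similar solution with finitely many unstable directions can be localized; see \cite{CRS} for the semilinear heat equation, and \cite{GS} and \cite{CZ} for stability analyses in the Keller--Segel system. Since $v$ is not smoothed by its equation, we give a direct argument in weighted $C^1$ spaces.

\section{Preliminaries. A semilinear reformulation and a linear profile equation}\label{s2}

After a translation and a dilation in $x$ we may assume that $x_0=0$, $D_w=1$ and $D_u=D$. We put
\[
N:=\frac{\chi_u}{\chi_w},\qquad\eps:=\frac1{\chi_w},\qquad\tmu:=\frac\mu{|p'(v_\star)|},\qquad\gamma:=\frac n2-1>0,
\]
and use a rescaled form of the substitution customary in haptotaxis problems (\cite{FFH}, \cite{WW}):
\begin{equation}\label{sub}
\varphi:=\chi_w(v_\star-v),\qquad a:=|p'(v_\star)|\,ue^{N\varphi},\qquad b:=\chi_wq(v_\star)\,we^{\varphi}.
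\end{equation}
The functions $P(s):=\frac{p(v_\star-s)}{|p'(v_\star)|s}$ and $Q(s):=\frac{q(v_\star-s)}{q(v_\star)}$ are analytic, with $P(0)=Q(0)=1$. Let
\[
G(a,b,\varphi):=be^{-\varphi}Q(\eps\varphi)-ae^{-N\varphi}\varphi P(\eps\varphi).
\]
For $X:=(a,b,\varphi)$ and $\cD:={\rm diag}(D,1,0)$, the first three equations of (\ref{0}) become
\begin{equation}\label{X}
X_t=\cD\Delta X+F(X)+H(X,z),\qquad\partial_\nu a=\partial_\nu b=0\ \text{ on }\pO,
\end{equation}
where, with $\widetilde h:=\chi_wh(v_\star-\eps\varphi)$ and $c_0:=\chi_wq(v_\star)/|p'(v_\star)|$,
\[
F(X):=\begin{pmatrix}-DN\nabla\varphi\cdot\nabla a+NaG-\tmu a^2e^{-N\varphi}\\-\nabla\varphi\cdot\nabla b+bG\\G\end{pmatrix},\qquad
H(X,z):=\begin{pmatrix}(\mu-\rho z-N\widetilde h)a\\c_0aze^{(1-N)\varphi}-(1+\widetilde h)b\\-\widetilde h\end{pmatrix}.
\]
The right-hand side for $\varphi$ contains no derivatives, so the system is semilinear in $C^1(\bom)$. In particular, classical solutions are unique by Gronwall's lemma.

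We place the blow-up time at $t=0$. The ansatz
\begin{equation}\label{ss}
X_\star(x,t):=\Big(\frac{A(r)}{|t|},\frac{B(r)}{|t|},\Phi(r)\Big),\qquad r:=\frac{|x|}{\sqrt{|t|}},\quad t<0,
\end{equation}
solves $X_t=\cD\Delta X+F(X)$ provided that
\begin{equation}\label{ode}
\left\{\begin{array}{l}
DA'=\frac r2A-e^{N\Phi}r^{1-n}\int_0^r(\gamma-\tmu e^{-N\Phi}A)e^{-N\Phi}A\,s^{n-1}ds,\\[2mm]
B'=\frac r2B-e^{\Phi}r^{1-n}\int_0^r\gamma e^{-\Phi}B\,s^{n-1}ds,\\[2mm]
\frac r2\Phi'=G(A,B,\Phi).
\end{array}\right.
\end{equation}
Indeed, the equation for $b$ reads $(e^{-\varphi}b)_t=\nabla\cdot(e^{-\varphi}\nabla b)$, which for (\ref{ss}) means that
\[
(r^{n-1}e^{-\Phi}B')'=\Big(\frac12r^ne^{-\Phi}B\Big)'-\gamma r^{n-1}e^{-\Phi}B.
\]
The equation for $a$ is treated in the same way. The next lemma will be applied to both $A$ and $B$.

\begin{lem}\label{lin}
Let $d>0$ and $0<r_0\le r_1$. Let $c\in C^0([0,r_1];[\frac\gamma2,\gamma])$, and let $\psi\in C^0([0,r_1])$ be nonnegative and locally Lipschitz in $(0,r_1]$. Suppose that $y\in C^1([0,r_1])$ satisfies $y(0)>0$ and
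\begin{equation}\label{y}
dy'=\frac r2y-e^\psi r^{1-n}J,\qquad J(r):=\int_0^rce^{-\psi}y_+s^{n-1}ds.
\end{equation}
Then $\widehat y:=e^{-r^2/4d}y$ is strictly decreasing. If moreover $r\psi'\le1$ a.e.~in $(r_0,r_1)$, then:
\begin{itemize}
\item[(i)] If $y'(r)>0$ for some $r\in[r_0,r_1]$, then $y>0$ on $[0,r_1]$ and $y'>0$ on $[r,r_1]$.
\item[(ii)] If $y'\le0$ on $[r_0,r_1]$, then on this interval $I:=r^{2-n}J$ is nonincreasing and $r^2e^{-\psi}y\le2I$.
\item[(iii)] If $y'\le0$ on $[r_0,r_1]$ and $r_1=\sqrt d$, then $\max_{[0,r_0]}\psi\ge\ln\frac{\sqrt d}{3r_0}$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim follows from
\begin{equation}\label{yhat}
d\,\widehat y\,'=-e^{\psi-r^2/4d}\,r^{1-n}J.
\end{equation}

(i) Wherever $y>0$, the function $Z:=dr^{n-1}e^{-\psi}y'=\frac12r^ne^{-\psi}y-J$ satisfies
\begin{equation}\label{Z}
Z'-\frac r{2d}Z=\Big(\frac n2-c-\frac r2\psi'\Big)r^{n-1}e^{-\psi}y.
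\end{equation}
Since $\frac n2-c\ge1$, the right-hand side is then positive beyond $r_0$. If $y'(r)>0$, then $y(r)>0$ by (\ref{y}), so that $y>0$ on $[0,r]$. By (\ref{Z}), $Z$ and hence $y$ remain positive to the right of $r$.

(ii) Here $r^ne^{-\psi}y_+\le2J$ by (\ref{y}), and thus $I'\le\gamma r^{1-n}(r^ne^{-\psi}y_+-2J)\le0$.

(iii) We may assume that $y(0)=1$, and put $L:=\max_{[0,r_0]}\psi$. As $y\le e^{1/4}<2$, we have $I\le r^2$ on $[0,r_0]$. On $[r_0,\sqrt d]$ we have $I\le r_0^2$ by (ii), and $e^\psi\le e^Lr/r_0$. Therefore $e^\psi I/r\le e^Lr_0$ on $(0,\sqrt d]$. Now (\ref{yhat}) and (ii) give
\[
1-\frac{e^Lr_0}{\sqrt d}\le\widehat y(\sqrt d)\le\frac{2e^Lr_0}{\sqrt d}.\qedhere
\]
\end{proof}

\section{A shooting problem and its singular limit}\label{s3}

We consider a sequence of parameters $(D,N,\eps,\tmu)$, whose index $j$ is suppressed, such that
\begin{equation}\label{seq}
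D\to\infty,\qquad\frac{\ln D}N\to\ell\in(0,\infty),\qquad\eps\to\eps_\infty\in[0,1],\qquad\tmu N\to0\qquad\text{as }j\to\infty.
\end{equation}
Then $N\to\infty$ and $N^2/D\to0$. We fix $\delta\in(0,v_\star)$ and $\widehat P,\widehat Q\in C^\infty(\R;[\frac12,2])$ which agree with $P,Q$ on $[-\delta,\delta]$. In place of (\ref{ode}) we study the truncated system
\begin{equation}\label{tr}
\left\{\begin{array}{ll}
DA'=\frac r2A-e^{N\Phi}r^{1-n}J_A,\quad&J_A:=\int_0^r\max\{\gamma-\tmu e^{-N\Phi}A_+,\frac\gamma2\}\,e^{-N\Phi}A_+s^{n-1}ds,\\[2mm]
B'=\frac r2B-e^\Phi r^{1-n}J_B,&J_B:=\int_0^r\gamma e^{-\Phi}B_+s^{n-1}ds,\\[2mm]
\multicolumn{2}{l}{\frac r2\Phi'=E-A_+e^{-N\Phi}\Phi\widehat P(\eps\Phi),}
\end{array}\right.
\end{equation}
where
\[
E:=e^{-\Phi}B_+\widehat Q(\eps\Phi)\quad\text{for }r\le1,\qquad E:=\min\Big\{e^{-\Phi}B_+\widehat Q(\eps\Phi),\frac1{2r^2}\Big\}\quad\text{for }r>1.
\]
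The first two equations are of the form (\ref{y}), with $(d,\psi)=(D,N\Phi)$ and $(d,\psi)=(1,\Phi)$.

Let $\Gamma$ solve (\ref{y}) for $d=1$, $c\equiv\gamma$, $\psi\equiv0$ and $\Gamma(0)=1$. Since $\Gamma'(r)/r\to\frac1n$ as $r\to0$, Lemma \ref{lin}(i) shows that $\Gamma$ is strictly increasing. Our shooting parameters are $R\in(0,1)$, which will be the radius of the plateau, and $B_0>0$. We prescribe
\begin{equation}\label{ic}
A(0)=A_0:=eNB_0\Gamma(R),\qquad B(0)=B_0,\qquad\Phi(0)=\Phi_0,
\end{equation}
with $\Phi_0$ determined as follows.

\begin{lem}\label{ivp}
Assume (\ref{seq}), and let $\cR\subset(0,1)\times(0,\infty)$ be compact. For all large $j$ and all $(R,B_0)\in\cR$ there is a unique $\Phi_0\in(0,\frac1N)$ with $G(A_0,B_0,\Phi_0)=0$, and
\begin{equation}\label{k}
k:=-G_\varphi(A_0,B_0,\Phi_0)\ge1.
\end{equation}
The problem (\ref{tr}), (\ref{ic}) has a solution on $[0,\infty)$ which is analytic in $r^2$ near $r=0$ and satisfies $\Phi>0$ as well as
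\begin{equation}\label{far}
r\Phi'\le r^{-2}\qquad\text{for }r>1.
\end{equation}
The functions $A,B,\Phi,A',B'$ depend continuously on $(R,B_0)$, locally uniformly in $r$.
\end{lem}

\begin{proof}
Uniformly on $\cR$, the function $s\mapsto B_0^{-1}G(A_0,B_0,\frac sN)$ converges in $C^1([0,1])$ to $1-\Gamma(R)se^{1-s}$. This limit is positive at $0$, negative at $1$, and has negative derivative on $[0,1)$. This gives existence, uniqueness and continuous dependence of $\Phi_0$, and it shows that $k\to\infty$.

For large $j$ the truncations are inactive near the initial point. In the variable $\zeta=r^2$, the second equation takes the form
\[
B(\zeta)=B_0+\frac12\int_0^\zeta\Big\{\frac12B(\zeta')-\gamma e^{\Phi(\zeta')}\int_0^1(e^{-\Phi}B)(\tau^2\zeta')\,\tau^{n-1}d\tau\Big\}d\zeta',
\]
the first one is analogous, and the third one becomes
\[
\Phi(\zeta)=\Phi_0+\int_0^1\tau^{k-1}\big\{G(A,B,\Phi)+k(\Phi-\Phi_0)\big\}(\tau\zeta)\,d\tau.
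\]
We consider these equations for bounded holomorphic functions on $\{|\zeta|<\zeta_0\}$. The first two integral terms have size and Lipschitz constant $O(\zeta_0)$. The last expression in braces vanishes at $(A_0,B_0,\Phi_0)$, together with its derivative with respect to $\Phi$. Use the norm $\max\{C\|A\|_\infty,C\|B\|_\infty,\|\Phi\|_\infty\}$. Choosing first $C$ large, then a small ball around $(A_0,B_0,\Phi_0)$, and then $\zeta_0$ small, we obtain a contraction, locally uniformly in $(R,B_0)$.

For $r>0$, (\ref{tr}) is an ODE system for $(A,B,\Phi,J_A,J_B)$ whose right-hand side is locally Lipschitz in the unknowns and piecewise continuous in $r$. As $E\ge0$, $\Phi$ stays positive. Lemma \ref{lin} gives
\begin{equation}\label{gauss}
A\le A_0e^{r^2/4D}\qquad\text{and}\qquad B\le B_0e^{r^2/4}.
\end{equation}
Together with $r\Phi'\le2E$, this bounds all unknowns on bounded intervals. The remaining claims follow.
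\end{proof}

The next lemma describes the central mechanism. In the limit, secretion prevents all erosion until $B$ reaches the level $B_0\Gamma(R)$, and beyond that point it has no effect.

\begin{lem}\label{limit}
Assume (\ref{seq}), and let the shooting parameters depend on $j$ and converge to some $(R,B_0)\in(0,1)\times(0,\infty)$. Then
\begin{equation}\label{core}
N\Phi<1\ \text{ for large }j\qquad\text{and}\qquad A/A_0\to1\ \text{ uniformly}\qquad\text{on }[0,\tfrac R2].
\end{equation}
Along a subsequence, $\Phi\to\Phi_\infty$ in $C^0([0,2])$ and $B\to B_\infty$ in $C^1([0,2])$, where $B_\infty$ solves (\ref{y}) with $d=1$, $c\equiv\gamma$ and $\psi=\Phi_\infty$. The function $\Phi_\infty$ is Lipschitz and nondecreasing, vanishes on $[0,R]$, and satisfies
\begin{equation}\label{lim}
\frac r2\Phi_\infty'=e^{-\Phi_\infty}(B_\infty)_+\widehat Q(\eps_\infty\Phi_\infty)\qquad\text{in }(R,1).
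\end{equation}
\end{lem}

\begin{proof}
Fix $r'\in(0,R)$, and let $r_j\in(0,r']$ be maximal such that $N\Phi<1$ on $[0,r_j)$. The first two equations in (\ref{tr}) show that $A/A_0\to1$ and $B-B_0\Gamma\to0$ uniformly on $[0,r_j]$. If $N\Phi(r_j)=1$ for infinitely many $j$, then for these $j$,
\[
0\le\frac{r_j}2\Phi'(r_j)=B_0\Gamma(r_j)-B_0\Gamma(R)+o(1).
\]
This is impossible because $\Gamma(r_j)\le\Gamma(r')<\Gamma(R)$. Thus $N\Phi<1$ on $[0,r']$ for large $j$, and (\ref{core}) follows.

By (\ref{gauss}), the secretion term $f:=A_+e^{-N\Phi}\Phi\widehat P(\eps\Phi)$ satisfies
\[
0\le f\le\big(B_0\Gamma(R)+o(1)\big)\,N\Phi e^{1-N\Phi}\,\widehat P(\eps\Phi)\qquad\text{on }[0,2].
\]
Since $\sup_{s\ge0}se^{1-s}\widehat P(\eps s/N)\to1$, we obtain $f\le B_0\Gamma(R)+o(1)$. Moreover, $f\to0$ uniformly wherever $\Phi$ is bounded away from zero.

In particular, $\Phi'$ is uniformly bounded on $[\frac R2,2]$. The Arzel\`a--Ascoli theorem and the equation for $B$ give the stated convergences, with $\Phi_\infty=0$ on $[0,R]$. On the set $\{\Phi_\infty>0\}$ we have $\frac r2\Phi_\infty'=\lim E\ge0$, so $\Phi_\infty$ is nondecreasing. Suppose that $\Phi_\infty$ vanished on $[0,r'']$ for some $r''\in(R,1)$. Then $B_\infty=B_0\Gamma$ there, and integrating the third equation would give
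\[
0=\Phi_\infty(r'')\ge2B_0\int_R^{r''}\big(\Gamma(r)-\Gamma(R)\big)\frac{dr}r>0.
\]
Hence $\Phi_\infty>0$ on $(R,2]$, and (\ref{lim}) follows.
\end{proof}

In the limit problem, the height of the plateau can be estimated in terms of its radius.

\begin{lem}\label{est}
There is $C_1=C_1(n)\ge8$ with the following property. Suppose that $B_\infty\ge0$ on $[0,2]$ in Lemma \ref{limit}, and let $J_\infty:=\lim J_B$. Then
\begin{equation}\label{up}
\Phi_\infty(1)\le n\ln\frac1R+C_1\qquad\text{and}\qquad\frac\gamma nB_0R^n\le J_\infty(1)\le\frac{C_1}{\ln\frac1R}.
\end{equation}
If in addition $R<e^{-6}$ and $B_\infty'(1)\le0$, then
\begin{equation}\label{low}
\Phi_\infty(1)\ge\ln\frac1R-C_1.
\end{equation}
\end{lem}

\begin{proof}
The lower bound for $J_\infty(1)$ holds because $\Phi_\infty=0$ and $B_\infty\ge B_0$ on $[0,R]$. Let $\widehat B:=e^{-r^2/4}B_\infty$. Integrating (\ref{yhat}) over $(1,2)$ and using the monotonicity of $\Phi_\infty$ and $J_\infty$, we find that
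\begin{equation}\label{e1}
B_0\ge\widehat B(1)\ge2^{1-n}e^{-1}e^{\Phi_\infty(1)}J_\infty(1).
\end{equation}
This yields the first inequality in (\ref{up}). By (\ref{lim}), $(e^{\Phi_\infty})'\ge\widehat B/r$ in $(R,1)$. As $\widehat B$ decreases,
\begin{equation}\label{e2}
e^{\Phi_\infty(r)}\ge\widehat B(r)\ln\frac rR\qquad\text{for }r\in(R,1].
\end{equation}
Taking $r=1$ and comparing with (\ref{e1}) completes the proof of (\ref{up}).

From (\ref{lim}) and (\ref{e2}) we also get $r\Phi_\infty'\le4e^{1/4}/\ln\frac rR\le1$ in $(r_0,1)$, where $r_0:=e^6R$. If $B_\infty'(1)\le0$, then $B_\infty'\le0$ on $[r_0,1]$ by Lemma \ref{lin}(i). Lemma \ref{lin}(iii) then gives $\Phi_\infty(1)\ge\ln\frac1R-6-\ln3$.
\end{proof}

\section{Existence of a self-similar profile}\label{s4}

By (\ref{far}), the hypothesis $r\psi'\le1$ of Lemma \ref{lin} holds beyond $r_0=1$ for $B$, and beyond $r_0=N\ge1$ for $A$. This leads to the following classification.

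\begin{defi}
Let $(y,r_0)$ be either $(A,N)$ or $(B,1)$. We say that $y$ is of type $(+)$ if $y'(r)>0$ for some $r\ge r_0$, of type $(-)$ if $y(r)<0$ for some $r>0$, and of type $(0)$ otherwise.
\end{defi}

Types $(+)$ and $(-)$ are open conditions on $(R,B_0)$, and they exclude each other by Lemma \ref{lin}(i). A function of type $(0)$ is nonincreasing on $[r_0,\infty)$, and it is positive everywhere because $\widehat y$ decreases strictly.

\begin{lem}\label{shoot}
There is $K=K(n,\delta)>1$ with the following property. If (\ref{seq}) holds with $\ell\ge K$ and $\eps_\infty\ell\le\frac1K$, then for all large $j$ there is $(R,B_0)$, in a compact set independent of $j$, for which both $A$ and $B$ are of type $(0)$ and
\begin{equation}\label{inact}
J_B(1)<\frac18\qquad\text{and}\qquad\eps\sup\Phi<\delta.
\end{equation}
\end{lem}

\begin{proof}
Fix $R_1\in(0,e^{-6})$ with $\ln\frac1{R_1}>8C_1$. Put $L:=n\ln\frac1{R_1}+C_1+1$, and take $K>\max\{2L,\frac{3n}\delta\}$. Then $R_0:=e^{-2\ell}<R_1$. Choose $B_1>1$ with $\frac\gamma nB_1R_0^n>1$, and let $\cR:=[R_0,R_1]\times[\frac16,B_1]$. We claim that for large $j$ the following holds throughout $\cR$:
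\begin{itemize}
\item[(a)] If $B_0=\frac16$, then $B$ is of type $(+)$.
\item[(b)] If $B_0=B_1$, then $B$ is of type $(-)$.
\item[(c)] If $B$ is of type $(0)$, then (\ref{inact}) holds.
\item[(d)] If $B$ is of type $(0)$ and $R=R_1$, then $A$ is of type $(+)$.
\item[(e)] If $B$ is of type $(0)$ and $R=R_0$, then $A$ is of type $(-)$.
\end{itemize}
In case (a), (\ref{gauss}) gives $r\Phi'\le4e^{1/4}B_0<1$ on $(0,1]$. Since $B'(r)/r\to B_0/n$ as $r\to0$, the claim follows from (\ref{far}) and Lemma \ref{lin}(i).

Suppose that one of (b)--(e) fails for infinitely many $j$. We pass to a convergent subsequence of counterexamples in $\cR$ and apply Lemma \ref{limit}. In each case $B\ge0$, so Lemma \ref{est} applies. Together with (\ref{far}) it shows that
\begin{equation}\label{sup}
\frac\gamma nB_0R^n\le J_\infty(1)<\frac18\qquad\text{and}\qquad\limsup_{j\to\infty}\,\sup\Phi\le\Phi_\infty(1)+\frac12<n\ln\frac1R+C_1+1.
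\end{equation}
The first inequalities exclude $B_0=B_1$, which settles (b). The last expression is at most $3n\ell$, and $3n\ell\eps_\infty<\delta$. This settles (c).

In case (d) we would have $A'\le0$ on $[N,\sqrt D]$. Lemma \ref{lin}(iii) then gives $N\sup\Phi\ge\frac12\ln D-\ln(3N)$. Hence $\liminf\sup\Phi\ge\frac\ell2>L$, contrary to (\ref{sup}).

In case (e) we have $B_\infty'(1)\le0$. By (\ref{low}), $\Phi_\infty\ge2\ell-C_1>\ell$ on $[1,2]$, so that $e^{N\Phi}/D\to\infty$ uniformly on $[1,2]$. By (\ref{core}), $J_A(1)\ge c_1A_0$ with some $c_1>0$ independent of $j$. Thus (\ref{yhat}) shows that
\[
e^{-1/D}A(2)\le A_0\Big(1-c_1\int_1^2\frac{e^{N\Phi}}De^{-r^2/4D}r^{1-n}dr\Big)<0
\]
for large $j$, again a contradiction. This proves (a)--(e).

Now fix a large $j$. For $y\in\{A,B\}$ let $\cR_y^\pm$ be the relatively open subset of $\cR$ on which $y$ is of type $(\pm)$. By (a), (b) and connectedness, each of the sides $R=R_0$ and $R=R_1$ contains a point where $B$ is of type $(0)$. Hence all four sets are nonempty. The continuous function
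\[
f_y:={\rm dist}(\cdot,\cR\setminus\cR_y^+)-{\rm dist}(\cdot,\cR\setminus\cR_y^-)
\]
is positive, negative or zero according to the type of $y$. In particular, $f_B$ has opposite signs on the sides $B_0=\frac16$ and $B_0=B_1$. By (d), (e) and compactness, for large $\theta>0$ the function
\[
f_A+\theta\Big(R-\frac{R_0+R_1}2\Big)|f_B|
\]
is negative on the side $R=R_0$ and positive on the side $R=R_1$. By the Poincar\'e--Miranda theorem (\cite{kulpa}), this function and $f_B$ have a common zero in $\cR$. At that point $f_A=f_B=0$.
\end{proof}

It remains to remove the truncations and to determine the behavior at infinity.

\begin{lem}\label{profile}
Let $K$ be as in Lemma \ref{shoot}, and let $M>K$. Then there is $\Lambda>1$ such that whenever (\ref{par}) holds, (\ref{ode}) has a positive solution which is smooth as a radial function on $\R^n$ and has the following properties:
\begin{itemize}
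\item[(i)] $\inf\Phi>0$, $\eps\sup\Phi<v_\star$ and $k:=-G_\varphi(A(0),B(0),\Phi(0))\ge1$.
\item[(ii)] As $r\to\infty$, $r^2A$ and $r^2B$ have positive limits, and $|A'|+|B'|+|\Phi'|=O(r^{-3})$.
\end{itemize}
\end{lem}

\begin{proof}
Otherwise, for each $j\ge2$ there would be parameters satisfying (\ref{par}) with $\Lambda=j$ which admit no such solution. Condition (\ref{par}) implies that $\frac{\ln D}N\in[K,M]$, that $\eps\frac{\ln D}N\le\frac1K$, and that $\mu N\le\frac1j$. A subsequence therefore satisfies the hypotheses of Lemma \ref{shoot}. We show that for large $j$ the solution provided there has all the stated properties.

By (\ref{gauss}) and monotonicity beyond $r=N$, we have $A\le2A_0$, whence $\sup\tmu A\to0$. By Lemma \ref{lin}(ii) and (\ref{inact}),
\[
e^{-\Phi}B\widehat Q(\eps\Phi)\le4J_B(1)r^{-2}<\frac1{2r^2}\qquad\text{for }r\ge1.
\]
Also $0<\eps\Phi<\delta$. Thus all truncations are inactive, and we have a smooth positive solution of (\ref{ode}).

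Now fix $j$. Since $\Phi$ is bounded, Lemma \ref{lin}(ii) gives $A+B=O(r^{-2})$, and so $\Phi'=O(r^{-3})$. Moreover $\Phi'\ge-Cr^{-3}\Phi$ for large $r$, so that $\inf\Phi>0$. Together with (\ref{k}) this proves (i).

Let $y\in\{A,B\}$, with $Z$ and $I$ as in Lemma \ref{lin}. For large $r$ and $s\ge r$, the right-hand side of (\ref{Z}) at $s$ is bounded in modulus by $CI(r)s^{n-3}$. As $Z$ grows at most polynomially, integrating $(e^{-s^2/4d}Z)'$ over $(r,\infty)$ yields $|Z(r)|\le CI(r)r^{n-4}$. Hence
\[
y'=O(r^{-3})\qquad\text{and}\qquad r^2e^{-\psi}y=2I\cdot\big(1+O(r^{-2})\big).
\]
Since $c=\gamma+O(r^{-2})$, it follows that $I'=cre^{-\psi}y-2\gamma I/r=O(r^{-3})\,I$. Thus $I$ has a positive limit, which proves (ii).
\end{proof}

\section{A right inverse for the linearized operator}\label{s5}

From now on we fix parameters satisfying (\ref{par}), and we define $X_\star$ by (\ref{ss}) with the profile from Lemma \ref{profile}. Constants may depend on these choices. For $t<0$ let
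\[
\lambda(x,t):=\sqrt{|x|^2+|t|}\qquad\text{and}\qquad\omega(x,t):=\Big(\frac{\lambda^2}{|t|}\Big)^{\frac14}\ge1.
\]
With $(m_1,m_2,m_3):=(2,2,0)$, we measure states $Y$ and forces $f$ by the pointwise quantities
\[
[Y]:=\sum_{i=1}^3\lambda^{m_i}\big(|Y_i|+\lambda|\nabla Y_i|\big),\qquad\{f\}:=\lambda^4\big(|f_1|+|f_2|\big)+\lambda^2\big(|f_3|+\lambda|\nabla f_3|\big).
\]
By Lemma \ref{profile}, $[X_\star]$ is bounded. Since $G$ is linear in $(a,b)$, the quantities $\lambda^4F_1$, $\lambda^4F_2$, $\lambda^2F_3$ and $\lambda^3\nabla F_3$ are fixed smooth functions of $(\lambda^2a,\lambda^2b,\varphi,\lambda^3\nabla a,\lambda^3\nabla b,\lambda\nabla\varphi)$. Hence, with $C$ depending only on a bound for $[X]$,
\begin{equation}\label{F1}
\{F(X)\}\le C\qquad\text{and}\qquad\{F'(X)Y\}\le C[Y].
\end{equation}
Likewise, with $C$ depending on a bound for $[X]+[Y]+[\widetilde Y]$,
\begin{equation}\label{F2}
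\{F(X+Y)-F(X+\widetilde Y)-F'(X)(Y-\widetilde Y)\}\le C\big([Y]+[\widetilde Y]\big)[Y-\widetilde Y].
\end{equation}

We split the linearization as $F'(X_\star)Y=(0,0,G_\varphi(X_\star)Y_3)+\cB Y$. Then $\{\cB Y\}\le C[Y]$, and the third component of $\cB Y$ involves only $Y_1$ and $Y_2$, without derivatives. For $s\le t<0$, the propagator of the system without $\cB$ is
\[
S_0(t,s)Y:=\big(e^{D(t-s)\Delta}Y_1,\ e^{(t-s)\Delta}Y_2,\ \Theta Y_3\big),\qquad\Theta:=\exp\int_s^tG_\varphi(X_\star(x,\tau))\,d\tau.
\]
For the third component, the inequality $k\ge1$ takes the place of smoothing. We write $\langle x\rangle:=\lambda(x,-1)$.

\begin{lem}\label{free}
Let $\theta\in(0,1)$ and $s<t<0$. Then the following holds in $\R^n$, with $C$ independent of $s$ and $t$.
\begin{itemize}
\item[(i)] If $[Y]\le\lambda^\theta$ at time $s$, then $[S_0(t,s)Y]\le C\lambda^\theta$ at time $t$.
\item[(ii)] If $\{f\}\le\omega\lambda^\theta$ on $[s,t]$, then $\big[\int_s^tS_0(t,\tau)f(\tau)d\tau\big]\le C\lambda^\theta$ at time $t$.
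\item[(iii)] Let $\alpha\in(0,1)$ and $-1\le s<t\le-\alpha^2$. If $\{f\}\le\langle x\rangle^\theta$ at time $s$, then at time $t$,
\[
[S_0(t,s)f]\le C_\alpha(t-s)^{-\frac12}\langle x\rangle^{\theta-1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $\lambda_s:=\lambda(\cdot,s)$, so that $\lambda_s\ge\lambda_t$. Since $\lambda_s\ge\sqrt{t-s}$, we have $\lambda_s(x)\le\lambda_s(x')(1+\frac{|x-x'|}{\sqrt{t-s}})$. For $d>0$, $m\ge0$ and $i\in\{0,1\}$, the heat kernel therefore gives
\begin{equation}\label{heat}
|g|\le\lambda_s^{-m}\quad\Longrightarrow\quad|\nabla^ie^{d(t-s)\Delta}g|\le C(t-s)^{-\frac i2}\lambda_s^{-m}.
\end{equation}
With $r=|x|/\sqrt{|t|}$, Lemma \ref{profile} yields
\[
|G_\varphi(X_\star)+k\lambda^{-2}|\le\frac C{|t|}\min\{r^2,r^{-2}\}\qquad\text{and}\qquad|\nabla G_\varphi(X_\star)|\le C\lambda^{-3}.
\]
For fixed $x\ne0$ we have $dt/|t|=2\,dr/r$, so the first right-hand side has a time integral bounded uniformly in $x$. As $k\ge1$, we conclude that
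\begin{equation}\label{mult}
\Theta+\lambda_t|\nabla\Theta|\le C(\lambda_t/\lambda_s)^2.
\end{equation}

Statement (i) follows from (\ref{mult}) and from (\ref{heat}) with $i=0$, applied to $Y_1,Y_2$ and their gradients. Statement (iii) follows from (\ref{heat}) and (\ref{mult}), because $\lambda$ is comparable to $\langle x\rangle$ on the interval in question.

For (ii), put $\tau'=t-\tau$, so that $\lambda_\tau^2=\lambda_t^2+\tau'$ and $|\tau|\ge\tau'$. By (\ref{heat}), the $i$-th derivatives of the first two components are bounded by a multiple of
\[
\int_0^\infty(\tau')^{-\frac i2-\frac14}(\lambda_t^2+\tau')^{\frac\theta2-\frac74}\,d\tau'=C\lambda_t^{\theta-2-i}.
\]
By (\ref{mult}), the contribution of the third component to $[\,\cdot\,]$ is at most $C\lambda_t^2$ times this integral with $i=0$.
\end{proof}

For $\sigma\in(0,\frac14)$ we introduce the norms
\[
\|Y\|_1:=\sup\lambda^{-\sigma}[Y]\qquad\text{and}\qquad\|f\|_2:=\sup\omega^{-1}\lambda^{-\sigma}\{f\},
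\]
with suprema taken over the space-time region under consideration. We always require $Y$, $\nabla Y$, $f$ and $\nabla f_3$ to be continuous. The possible unstable modes of $X_\star$ can be removed by the choice of initial data.

\begin{lem}\label{inverse}
There are $\sigma\in(0,\frac14)$ and $C>0$ such that for each $T>0$ there is a linear map $f\mapsto Y$ with the following properties. Whenever $\|f\|_2<\infty$, $Y$ is a mild solution of
\begin{equation}\label{L}
Y_t=\cD\Delta Y+F'(X_\star)Y+f\qquad\text{in }\R^n\times[-T,0),
\end{equation}
it satisfies $\|Y\|_1\le C\|f\|_2$, and $Y(\cdot,-T)\in C_0^\infty(B_{C\sqrt T}(0);\R^3)$.
\end{lem}

\begin{proof}
The scaling $Y_i\mapsto\alpha^{m_i}Y_i(\alpha x,\alpha^2t)$, $f_i\mapsto\alpha^{m_i+2}f_i(\alpha x,\alpha^2t)$ preserves (\ref{L}), and it leaves $[Y]$, $\{f\}$ and $\omega$ unchanged at corresponding points. We may thus assume that $T=1$.

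\smallskip
{\it Step 1: The map over one scale.}\quad
Let $\cX$ be the Banach space of all $y\in C^1(\R^n;\R^3)$ such that, at $t=-1$, $[y]=o(\langle x\rangle^{1/2})$ as $|x|\to\infty$. Its norm is $\sup\langle x\rangle^{-1/2}[y]$. Cutting off and mollifying shows that $C_0^\infty$ is dense in $\cX$.

Let $\alpha\in(0,1)$. By Lemma \ref{free}(i) and (iii), the weakly singular Volterra equation
\begin{equation}\label{volt}
Y(t)=S_0(t,-1)y+\int_{-1}^tS_0(t,s)(\cB Y+f)(s)\,ds
\end{equation}
has a unique solution in $C^0([-1,-\alpha^2];\cX)$, with norm at most $C_\alpha(\|y\|_{\cX}+\sup\langle x\rangle^{-3/4}\{f\})$. For $f=0$ we define
\[
(\cS y)_i(x):=\alpha^{m_i}Y_i(\alpha x,-\alpha^2),
\]
and we define $\cS_0$ in the same way with $\cB$ omitted. By Lemma \ref{free}(i), $\|\cS_0\|\le C\alpha^{1/2}$ with $C$ independent of $\alpha$. We fix $\alpha$ so that $\|\cS_0\|<\alpha^{1/4}$.

The operator $\cS-\cS_0$ is compact. To see this, let $\|y\|_{\cX}\le1$ and $f=0$, and denote the integral in (\ref{volt}) by $\widetilde Y$. Lemma \ref{free}(iii) gives $[\widetilde Y]\le C\langle x\rangle^{-1/2}$, which controls $\widetilde Y$ at infinity. The components $Y_1,Y_2$ solve heat equations with data bounded in $C^1(\R^n)$ and sources bounded in $L^\infty$. Hence
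\[
\|\widetilde Y_i(t)\|_{C^{3/2}(\R^n)}\le C\qquad\text{and}\qquad\|Y_i(t)\|_{C^{3/2}(\R^n)}\le C(t+1)^{-\frac14}\qquad\text{for }i=1,2.
\]
Since $\widetilde Y_3$ is a time integral of $Y_1$ and $Y_2$ with smooth coefficients, it is bounded in $C^{3/2}_{loc}(\R^n)$ too. Compactness now follows from the Arzel\`a--Ascoli theorem.

Consequently, the spectrum of the complexification of $\cS$ in $\{|\zeta|\ge\alpha^{1/4}\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. We choose $\sigma\in(0,\frac14)$ so that none of them has modulus $\alpha^\sigma$. Let $\Pi$ be the Riesz projection for the spectrum in $\{|\zeta|>\alpha^\sigma\}$; it is real and of finite rank. By density, there is a finite-dimensional space $\mathcal F\subset C_0^\infty(\R^n;\R^3)$ which $\Pi$ maps bijectively onto $\Pi\cX$.

\smallskip
{\it Step 2: Choice of the initial data.}\quad
Let $\|f\|_2\le1$. Any $y_0\in\cX$ determines a solution of (\ref{L}) on $[-1,0)$. Its rescaled values $(y_j)_i(x):=\alpha^{jm_i}Y_i(\alpha^jx,-\alpha^{2j})$ satisfy
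\[
y_{j+1}=\cS y_j+g_j\qquad\text{with}\quad\|g_j\|_{\cX}\le C\alpha^{\sigma j},
\]
where $g_j$ depends only on $f$, and linearly so. We take $y_0\in\mathcal F$ such that $\Pi y_0=-\sum_{l\ge0}\cS^{-1-l}\Pi g_l$, with inverses taken in $\Pi\cX$. Then
\[
y_j=\cS^j(1-\Pi)y_0+\sum_{l<j}\cS^{j-1-l}(1-\Pi)g_l-\sum_{l\ge j}\cS^{j-1-l}\Pi g_l.
\]
The spectral radius of $\cS$ on $(1-\Pi)\cX$ is less than $\alpha^\sigma$, and that of $\cS^{-1}$ on $\Pi\cX$ is less than $\alpha^{-\sigma}$. Hence the series converge, and $\|y_j\|_{\cX}\le C\alpha^{\sigma j}$. Applying Step 1 on each interval $[-\alpha^{2j},-\alpha^{2j+2}]$, we obtain
\[
[Y]\le C|t|^{\frac\sigma2}\omega\le C\omega\lambda^\sigma\qquad\text{in }\R^n\times[-1,0).
\]

{\it Step 3: Removal of the factor $\omega$.}\quad
We now know that $\{\cB Y+f\}\le C\omega\lambda^\sigma$. Also $[y_0]\le C\lambda^\sigma$, because $\mathcal F$ is finite-dimensional. Since (\ref{volt}) holds with $y=y_0$ for all $t\in[-1,0)$, Lemma \ref{free}(i) and (ii) yield $[Y]\le C\lambda^\sigma$.
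\end{proof}

\section{Localization in bounded domains. Proof of Theorem \ref{main}}\label{s6}

Let $B_{2r_\star}(0)\subset\Omega$, and let $X_0$ correspond to the given admissible data through (\ref{sub}). We fix $\eta\in C_0^\infty(B_{2r_\star}(0);[0,1])$ with $\eta=1$ on $B_{r_\star}(0)$ and $|\nabla\eta|\le2/r_\star$. Our approximate solution is
\[
\oX:=\eta X_\star+(1-\eta)X_0.
\]
All norms now refer to $\bom\times[-T,0)$ with $T\le1$, and all constants are independent of $T$. On this set, $\lambda$ and $[\oX]$ are bounded. Since $\omega^{-1}\lambda^{2-\sigma}=|t|^{1/4}\lambda^{3/2-\sigma}$, we have
\begin{equation}\label{small}
\{f\}\le\lambda^2\Big(1+\ln\frac T{|t|}\Big)^2\qquad\Longrightarrow\qquad\|f\|_2\le CT^{\frac14}.
\end{equation}
This will make all remaining error terms small. We first transfer Lemma \ref{inverse} to $\Omega$.

\begin{lem}\label{dom}
There are linear maps $\cT$ and $\cE$ such that $\|\cT f\|_1\le C\|f\|_2$, $\|\cE f\|_2\le CT^{1/4}\|f\|_2$ and
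\[
\big(\partial_t-\cD\Delta-F'(\oX)\big)\cT f=f+\cE f\qquad\text{in }\Omega\times(-T,0).
\]
The first two equations hold weakly, with homogeneous Neumann conditions, and the third holds pointwise. Moreover, $(\cT f)(\cdot,-T)$ is smooth and supported in $B_{C\sqrt T}(0)$.
\end{lem}

\begin{proof}
Let $Y$ be the solution from Lemma \ref{inverse} for the force $\eta f$, extended by zero. Let $Z$ solve
\[
Z_t=\cD\Delta Z+(1-\eta^2)f,\qquad\partial_\nu Z_1=\partial_\nu Z_2=0,\qquad Z(\cdot,-T)=0.
\]
This source vanishes in $B_{r_\star}(0)$. Together with the gradient of its third component, it is bounded by $C|t|^{-1/4}\|f\|_2$. The Neumann heat semigroup maps $L^\infty(\Omega)$ into $C^1(\bom)$ with norm at most $C(1+\tau^{-1/2})$ at time $\tau$. Hence $|Z|+|\nabla Z|\le C\|f\|_2$. As $Z_3=0$ in $B_{r_\star}(0)$, it follows that $[Z]\le C\lambda^2\|f\|_2$.

Then $\cT f:=\eta Y+Z$ satisfies the stated equation with
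\[
\cE f=\Big(\eta F'(X_\star)Y-F'(\oX)(\eta Y)-\cD(2\nabla\eta\cdot\nabla Y+Y\Delta\eta)\Big)-F'(\oX)Z.
\]
The term in large parentheses vanishes in $B_{r_\star}(0)$. Therefore (\ref{F1}) gives $\{\cE f\}\le C\lambda^2\|f\|_2$, and (\ref{small}) applies.
\end{proof}

The virus density grows at most logarithmically, so it too is a perturbation. Given $Y$ with $\|Y\|_1\le1$, let $u$ and $w$ correspond to $\oX+Y$ through (\ref{sub}), and let $z$ solve
\begin{equation}\label{z}
z_t=D_z\Delta z-z-u_+z+\beta w_+,\qquad\partial_\nu z=0,\qquad z(\cdot,-T)=z_0.
\end{equation}
We put $\mathcal H(Y):=H(\oX+Y,z)$.

\begin{lem}\label{virus}
If $\|Y\|_1\le1$ and $\|\widetilde Y\|_1\le1$, then
\[
\|\mathcal H(Y)\|_2\le CT^{\frac14}\qquad\text{and}\qquad\|\mathcal H(Y)-\mathcal H(\widetilde Y)\|_2\le CT^{\frac14}\|Y-\widetilde Y\|_1.
\]
\end{lem}

\begin{proof}
Since $\lambda^2\ge|t|$, we have
\[
|u|+|w|\le\frac C{|t|}\qquad\text{and}\qquad|u-\widetilde u|+|w-\widetilde w|\le\frac C{|t|}\|Y-\widetilde Y\|_1.
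\]
We compare with spatially constant functions, first in (\ref{z}) and then in the equation for $z-\widetilde z$. This gives
\[
0\le z\le C\Big(1+\ln\frac T{|t|}\Big)\qquad\text{and}\qquad|z-\widetilde z|\le C\Big(1+\ln\frac T{|t|}\Big)^2\|Y-\widetilde Y\|_1.
\]
By the definition of $H$,
\[
\{\mathcal H(Y)\}\le C\lambda^2(1+z),\qquad\{\mathcal H(Y)-\mathcal H(\widetilde Y)\}\le C\lambda^2\big((1+z)[Y-\widetilde Y]+|z-\widetilde z|\big).
\]
Both claims now follow from (\ref{small}).
\end{proof}

A contraction argument completes the construction.

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ and $\Lambda$ from Lemma \ref{profile} and $\sigma$ from Lemma \ref{inverse}. Let $U,V,W$ be the profiles which correspond to $A,B,\Phi$ through (\ref{sub}). By Lemma \ref{profile} they have the stated properties.

The residual $f_0:=\cD\Delta\oX+F(\oX)-\oX_t$ vanishes in $B_{r_\star}(0)$. Since $X_\star$ solves $X_t=\cD\Delta X+F(X)$, it equals
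\[
F(\oX)-\eta F(X_\star)+\cD\big(2\nabla\eta\cdot\nabla X_\star+X_\star\Delta\eta+\Delta((1-\eta)X_0)\big).
\]
Thus $\{f_0\}\le C\lambda^2$, and $\|f_0\|_2\le CT^{1/4}$ by (\ref{small}). By (\ref{F2}), the remainder $\cN(Y):=F(\oX+Y)-F(\oX)-F'(\oX)Y$ satisfies
\[
\|\cN(Y)-\cN(\widetilde Y)\|_2\le C\big(\|Y\|_1+\|\widetilde Y\|_1\big)\|Y-\widetilde Y\|_1
\]
on the unit ball. According to Lemma \ref{dom}, $X:=\oX+\cT f$ solves (\ref{X}), coupled to (\ref{z}), if
\[
f=f_0-\cE f+\cN(\cT f)+\mathcal H(\cT f).
\]
By Lemmas \ref{dom} and \ref{virus}, there is $C_2>0$ such that for all small $T$ the right-hand side maps $\{\|f\|_2\le C_2T^{1/4}\}$ into itself, with Lipschitz constant $O(T^{1/4})$. The resulting fixed point gives a solution with
\begin{equation}\label{final}
[X-\oX]\le CT^{\frac14}\lambda^\sigma\qquad\text{in }\bom\times[-T,0).
\end{equation}

Its initial value is smooth and coincides with $X_0$ near $\pO$ and outside $B_{2r_\star}(0)$. It differs from $\oX(\cdot,-T)$ only in $B_{C\sqrt T}(0)$, where $\oX=X_\star$ if $T$ is small. The functions $(1+r^2)A$, $(1+r^2)B$, $\Phi$ and $v_\star-\eps\Phi$ have positive lower bounds. So for small $T$, (\ref{final}) shows that initially $u,w>0$ and $0<v<v_\star$ in this ball. Elsewhere, $X(\cdot,-T)$ is a convex combination of $X_\star$ and $X_0$. Hence the new data are admissible, and they satisfy $v\le v_\star$ if the given ones do.

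Next we check regularity on compact subintervals of $[-T,0)$. The functions $a$, $b$ and $z$ solve Neumann heat problems with bounded sources and smooth compatible data. By parabolic $L^s$ theory (\cite[Chapter IV]{LSU}), they and their gradients are H\"older continuous. The same then holds for $\varphi$, which solves an ODE with parameters $a$ and $b$. Schauder theory now gives $a,b,z\in C^{2,1}$, and the ODE gives $\varphi\in C^{2,1}$.

The maximum principle, applied in (\ref{X}), shows first that $a\ge0$ and then, as $z\ge0$, that $b\ge0$. Thus (\ref{z}) is the last equation of (\ref{0}). Finally, $v\ge0$ by (\ref{H}). After shifting time by $T$ and undoing (\ref{sub}), the estimate (\ref{final}) yields (\ref{as1}), (\ref{as2}) and the boundedness statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Apply the above construction with radii $r_\star=r_j\to0$. Choose $T_j\le r_j^2$ so small that the right-hand side of (\ref{final}) is at most $1$. The new data coincide with the given ones outside $B_{2r_j}(0)$. Inside this ball,
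\[
u_{0j}+w_{0j}\le C|x|^{-2},\qquad v_{0j}\le C\qquad\text{and}\qquad|\nabla v_{0j}|\le C|x|^{-1},
\]
with $C$ independent of $j$. Since $2s<n$, the claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
We first estimate $w$, following the duality idea of \cite{HMP}. The sum $y:=w+z$ satisfies
\[
y_t=D_w\Delta y+(D_z-D_w)\Delta z+(\beta-1)y-\beta z,
\]
and both $y$ and $z$ satisfy homogeneous Neumann conditions. For $s\in(1,\infty)$, maximal $L^s$ regularity therefore gives
\[
\|y\|_{L^s(\Omega\times(0,t))}\le C\big(1+\|z\|_{L^s(\Omega\times(0,t))}\big)\qquad\text{for }t<T.
\]
The equation for $z$ gives $\|z(\cdot,t)\|_{L^s(\Omega)}\le C(1+\|y\|_{L^s(\Omega\times(0,t))})$. By Gronwall's lemma, $w\in L^s(\Omega\times(0,T))$ for every finite $s$, and hence $z$ is bounded.

By (\ref{ex1}) we have $v\le\kappa$, and thus $v_t\ge-\kappa w$. For $g:=ue^{-\chi_uv}$ and $m\ge2$ we obtain
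\[
\frac d{dt}\io e^{\chi_uv}g^m+2D_u\io e^{\chi_uv}|\nabla g^{\frac m2}|^2\le m\io(\mu+\chi_u\kappa w)e^{\chi_uv}g^m.
\]
Since $w\in L^s(\Omega\times(0,T))$ for some $s>\frac{n+2}2$, Moser iteration shows that $g$, and hence $u$, is bounded. Then $uz$ is bounded, and so is $w$ by comparison.
\end{proof}

\end{document}
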